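\documentclass[10pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,body={160mm,235mm},centering]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\mW}{\mathcal W}
\newcommand{\mB}{\mathcal B}
\newcommand{\mC}{\mathcal C}
\newcommand{\mK}{\mathcal K}
\newcommand{\mN}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\newcommand{\tD}{\widetilde\Delta}
\DeclareMathOperator{\dv}{div}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\begin{document}
\title[The exact threshold for stable driven McKean--Vlasov SDEs]
{Stable driven McKean--Vlasov SDEs with Lebesgue--Besov interaction kernel:
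the exact well-posedness threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider McKean--Vlasov SDEs on $\R^d$ with a convolution drift and an
additive non-degenerate symmetric $\alpha$-stable noise, $0<\alpha\le2$. We prove
that the equation is well posed for every kernel in $L^r_tB^\beta_{p,q}$ and every
initial law if and only if either $\beta>1-\alpha+d/p+\alpha/r$, or equality
holds and $r<\infty$. In this range the solution is global and strong, the kernel
need not be small, and uniqueness requires no a priori regularity of the law. In
all the other cases one self-similar kernel, smooth at positive times, produces
several solutions with smooth densities starting from a Dirac mass.
\end{abstract}
\maketitle

\section{Introduction and main results}

\subsection{Framework}
Let $T>0$ and $d\ge1$. This paper is about the McKean--Vlasov equation
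\begin{equation}\label{main}
X_t=\xi+\int_0^t(b_s\star\mu_s)(X_s)\,ds+\mW_t,\qquad
\mu_s=\mathrm{Law}(X_s),\quad t\in[0,T].
\end{equation}
Here $\star$ is the convolution in space, and $\mW$ is a non-degenerate symmetric
$\alpha$-stable process with $\alpha\in(0,2]$, which includes Brownian motion. The
interaction kernel may be a distribution. We assume that
\begin{equation}\label{hypb}\tag{A}
b\in L^r\big((0,T),B^\beta_{p,q}(\R^d,\R^d)\big),\qquad
\beta\in\R,\quad p,q,r\in[1,\infty],
\end{equation}
and we ask for which \emph{parameters} $\alpha,\beta,p,q,r,d$ equation
\eqref{main} is well posed for all such kernels and all initial laws.

The scaling of the noise replaces $b$ by
$\lambda^{\alpha-1}b(\lambda^\alpha t,\lambda x)$. This multiplies the homogeneous
version of the norm in \eqref{hypb} by $\lambda^\Gamma$, where
\begin{equation}\label{gap}\tag{G}
\Gamma:=\beta-\Big(1-\alpha+\frac dp+\frac\alpha r\Big).
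\end{equation}
The parameters are called subcritical, critical or supercritical when $\Gamma$ is
positive, zero or negative, respectively.

\medskip\noindent\textbf{The subcritical regime.}
Our starting point is Theorem~1 of Chaudru de Raynal, Jabir and Menozzi
\cite{CJM1}. For $\alpha\in(1,2]$, $\beta\in(-1,0]$ and $\Gamma>0$, it gives a weak
solution from any initial law. That solution is unique among those whose density
lies in suitable spaces $L^{\bar r}(B^{-\beta}_{p',q'})$. It is shown to be strong
when the noise is isotropic and $\Gamma>1-\alpha/2$.

Hao, R\"ockner and Zhang \cite{HRZ} obtained smoothing estimates for the density
and treated kinetic equations. Hao, Ren and Wu \cite{HRW} considered H\"older
kernels and cylindrical noise with $\alpha<1$. The result closest to ours is due to
Hao \cite{Hao}. For isotropic noise, $\alpha\in(0,2)$ and $r=\infty$, he proved
strong well-posedness under the sole condition $\Gamma>0$. Local Sobolev kernels
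are studied in \cite{HuRW}, and fractional Brownian noise in \cite{AGRT}. More
singular kernels can be handled when the initial law is more regular, see
\cite{CJM2,HRZ,HuRW}. For arbitrary initial laws, all these works assume a strict
scaling inequality.

\medskip\noindent\textbf{The critical and supercritical regimes.}
On the line $\Gamma=0$, the results that we know for arbitrary initial laws use the
structure of the kernel. Gallagher and Gallay \cite{GaGa} treated the
two-dimensional vorticity equation with measure data. R\"ockner, Zhang and Zhao
\cite{RZZ} considered Brownian noise and divergence-free kernels in
$L^\infty(L^{d,\infty})$. They proved weak existence, and conditional uniqueness
when the atomic part of the initial law is small.

For SDEs without interaction, supercritical counterexamples go back to Tanaka,
Tsuchiya and Watanabe \cite{TTW}; see also \cite{GG,LR}. L\"u \cite{Lu} obtained
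non-uniqueness for distribution dependent equations by adding a rough external
drift. These examples do not apply to \eqref{main}, which has no external field and
whose drift is smoothed by the law. In the fractional Brownian setting, the authors
of \cite{AGRT} state the expectation that supercritical kernels do not give well-posed
equations in general. Blow-up is of course classical for particular kernels, such
as that of the Keller--Segel model \cite{BDP}.

We answer the above question for all values of the parameters.

\medskip\noindent\textbf{Organization of the paper.}
The results are stated in Section~\ref{sec:results}, and the method is described in
Section~\ref{sec:strategy}. Section~\ref{sec:besov} contains the linear estimates.
Well-posedness is proved in Section~\ref{sec:wp}, and the counterexample is built in
Section~\ref{sec:ce}. Two elementary lemmas are proved in the appendices.

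\subsection{Main results}\label{sec:results}
The following condition is in force throughout.

\medskip\noindent\textbf{Assumption (UE).} The L\'evy process $\mW$ satisfies
$\E e^{i\lambda\cdot\mW_t}=e^{-t\psi(\lambda)}$, where
\[
\psi(\lambda)=\int_{\mathbb S^{d-1}}|\lambda\cdot e|^\alpha\,w(de)
\]
for a finite measure $w$, and $\psi(\lambda)>0$ for $\lambda\neq0$.

\medskip
Cylindrical processes satisfy (UE). Our notion of solution asks only that the drift
be a function which is integrable along the process.

\begin{defn}
Let $\mW$ be an $(\mathcal F_t)$-L\'evy process as above, and let $\xi$ be
$\mathcal F_0$-measurable. An adapted c\`adl\`ag process $X$ with marginal laws
$(\mu_t)$ is a \emph{solution} of \eqref{main} if there is a Borel map
$\mB:[0,T]\times\R^d\to\R^d$ with the following properties.
\begin{itemize}
\item For a.e.\ $t$, the function $\mB_t=\mB(t,\cdot)$ is locally integrable and
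represents the distribution $b_t\star\mu_t$. It is the continuous representative
whenever there is one.
\item $\E\int_0^T|\mB_t(X_t)|\,dt<\infty$, and almost surely
$X_t=\xi+\int_0^t\mB_s(X_s)\,ds+\mW_t$ for all $t$.
\end{itemize}
A solution is \emph{strong} if it is adapted to the completed filtration of
$(\xi,\mW)$.
\end{defn}

The solutions of \cite{CJM1,HRZ} have a drift in $L^1(L^\infty)$, so they are
solutions in this sense.

\begin{thm}\label{thm:iff}
Let $\alpha\in(0,2]$, $d\ge1$, $\beta\in\R$ and $p,q,r\in[1,\infty]$. The following
statements are equivalent.
\begin{enumerate}
\item[(i)] The parameters satisfy
\begin{equation}\label{C}\tag{C}
\Gamma>0,\qquad\text{or}\qquad\Gamma=0\ \text{ and }\ r<\infty.
\end{equation}
\item[(ii)] For every $b$ satisfying \eqref{hypb} and every initial law,
\eqref{main} has a strong solution, and both pathwise uniqueness and uniqueness in
law hold.
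\item[(iii)] For every $b$ satisfying \eqref{hypb}, uniqueness in law holds for
\eqref{main} with $\xi=0$.
\end{enumerate}
\end{thm}

The next two theorems make the two directions precise. We write
$\mC^\theta=B^\theta_{\infty,\infty}$, and $\Delta_j$, $j\ge0$, for the
Littlewood--Paley blocks.

\begin{thm}[Well-posedness on the critical line]\label{thm:wp}
Let $1\le r<\infty$, $\theta=1-\alpha+\alpha/r$ and $b\in L^r((0,T),\mC^\theta)$. Let
$\mu_0$ be any probability measure on $\R^d$.
\begin{enumerate}
\item[(a)] There is a Borel field $\mB$, continuous in space, such that
$\sup_j2^j\|\Delta_j\mB\|_{L^1(L^\infty)}<\infty$ and the following holds. For every
$x\in\R^d$ and every c\`adl\`ag path $\omega$ with $\omega_0=0$, the equation
\[
y_t=x+\int_0^t\mB_s(y_s)\,ds+\omega_t
\]
has exactly one solution $\Phi(x,\omega)$. On any stochastic basis, if $\xi$ has law
$\mu_0$, then $\Phi(\xi,\mW)$ is a strong solution of \eqref{main}, and it is the
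only solution.
\item[(b)] If $r>1$, the marginal laws satisfy
\begin{equation}\label{density}
\|\Delta_j\mu\|_{L^m(L^1)}\le C\,2^{-j\alpha/m},\qquad j\ge0,\quad m\in[1,\infty].
\end{equation}
\item[(c)] If $r>1$ and $\max(\theta,0)<\kappa<1$, the solutions with data
$(b^1,\mu_0^1)$ and $(b^2,\mu_0^2)$ satisfy
\[
\sup_{t\le T}\|\mu^1_t-\mu^2_t\|_{B^{-\kappa}_{1,\infty}}
+\|\mB^1-\mB^2\|_{L^1(L^\infty)}
\le C\Big(\|\mu^1_0-\mu^2_0\|_{B^{-\kappa}_{1,\infty}}
+\|b^1-b^2\|_{L^r(\mC^{\theta-\kappa})}\Big).
\]
\end{enumerate}
The constants depend only on $d,\psi,r,\kappa,T$ and on a bound for the
$L^r(\mC^\theta)$ norms of the kernels.
\end{thm}

\begin{thm}[Non-uniqueness]\label{thm:ce}
For every $N\ge2$ there is an odd field $\widetilde V\in C_c^\infty(\R^d,\R^d)$ such
that the kernel
\begin{equation}\label{kernel}
b_t(x)=t^{\frac1\alpha-1}\,\widetilde V\big(t^{-\frac1\alpha}x\big)
\end{equation}
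has the following properties.
\begin{enumerate}
\item[(a)] It satisfies \eqref{hypb} for every choice of $\beta,p,q,r$ for which
\eqref{C} fails.
\item[(b)] Equation \eqref{main} with $\xi=0$ has $N$ weak solutions whose marginal
densities are $t^{-d/\alpha}\rho_i(t^{-1/\alpha}x)$. The profiles
$\rho_1,\dots,\rho_N$ are distinct and belong to $W^{k,1}(\R^d)$ for all $k$.
\end{enumerate}
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:iff}]
Recall that $B^\beta_{p,q}\hookrightarrow\mC^{\beta-d/p}$. Hence, under \eqref{C}
with $r<\infty$, the kernel satisfies the assumption of Theorem~\ref{thm:wp}. If
$r=\infty$ and $\Gamma>0$, it satisfies that assumption for any large finite time
exponent. So (i) implies (ii). Clearly (ii) implies (iii), and (iii) implies (i) by
Theorem~\ref{thm:ce}.
\end{proof}

At the excluded endpoint $r=\infty$, $\Gamma=0$, well-posedness survives if the high
frequencies of the kernel are small.

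\begin{thm}[The endpoint]\label{thm:end}
For every $\gamma\in(0,1)$ there is $\ell_0=\ell_0(d,\psi,\gamma)>0$ with the
following property. Let $b\in L^\infty((0,T),\mC^{1-\alpha})$ satisfy
\[
\ell(b):=\limsup_{j\to\infty}2^{j(1-\alpha)}\|\Delta_jb\|_{L^\infty(L^\infty)}\le\ell_0.
\]
Then Theorem~\ref{thm:wp}(a) holds, with uniqueness understood among the solutions
whose drift belongs to $L^1((0,T),\mC^\gamma)$. The estimate \eqref{density} also
holds, with a constant depending on $b$.
\end{thm}

\begin{rem}[Comparison with earlier results]
To our knowledge, both the critical case and the necessity of \eqref{C} are new. For
instance, when $\alpha>1$, Theorem~\ref{thm:wp} covers all kernels in $L^r(L^p)$ with
$d/p+\alpha/r=\alpha-1$ and $r<\infty$. In the subcritical range,
Theorem~\ref{thm:iff} removes the a priori condition on the density in \cite{CJM1},
and it extends the strong well-posedness of \cite{Hao} to every noise satisfying (UE)
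and every $r$.

The density estimate of \cite{CJM1} is also recovered. By \eqref{density} and
Bernstein's inequality, $\mu_t$ has a density for a.e.\ $t$, and this density belongs
to $L^m(B^s_{k,1})$ whenever $m(s+d/k')<\alpha$. It suffices to take $s=-\beta$ and
$k=p'$.
\end{rem}

\begin{rem}[Time-independent kernels]
If $b\in B^\beta_{p,q}$ does not depend on time, $\beta=1-\alpha+d/p$ and $q<\infty$,
then $\ell(b)=0$. So Theorem~\ref{thm:end} applies whatever the size of $b$. When
$\alpha<1$, the choice $\gamma=1-\alpha$ makes the restriction on the drift in that
theorem void.

Two questions are not settled here. The kernel \eqref{kernel} depends on time, and we
do not determine the exact threshold within the smaller class of time-independent
kernels. Also, for $\alpha\ge1$, we do not know whether the restriction on the drift
in Theorem~\ref{thm:end} can be dropped.
\end{rem}

\subsection{Strategy of proof}\label{sec:strategy}
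Suppose that $\mu_t$ is as smooth as the law of $\mW_t$. For a critical kernel this
gives $\|\nabla\mB_t\|_\infty\lesssim\|b_t\|_{\mC^\theta}\,t^{-1/r'}$, which just fails
to be integrable in time. We therefore integrate each dyadic block in time
separately, as in Chemin and Lerner \cite{CL}. The goal is the estimate
\begin{equation}\label{goal}
\int_I\|\Delta_j\mB_t\|_\infty\,dt\le\eps\,2^{-j},\qquad j\ge0,
\end{equation}
with $\eps$ small on short intervals $I$. Fields satisfying \eqref{goal} have unique
trajectories; this idea comes from \cite{CL,Che}. It gives strong solutions without
any Zvonkin transform.

To prove \eqref{goal} we need each block $\Delta_j\mu_t$ to decay in $L^1$ at rate
$2^{j\alpha}$, in the presence of a drift which may dominate the noise. Frequency
localized estimates of this kind are used in $L^p$, $p\ge2$, in \cite{CZZ}, and in
$L^\infty$ in \cite{Hao}. We obtain the $L^1$ estimate from a coupling over one time
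step of length comparable to $2^{-j\alpha}$. It combines the Lagrangian point of view
of Hmidi and Keraani \cite{HK} with an approximation in the style of Debussche and
Fournier \cite{DF}, and it needs no moment of the noise. As in \cite{CJM1}, the bound
on the total mass makes the a priori inequality linear. The estimate can thus be
restarted from any probability measure.

For the counterexample we pass to self-similar variables, a classical device in the
study of non-uniqueness (see for instance \cite{JS}). Solutions starting from $0$ then
arise from stationary laws of a McKean--Vlasov equation of Ornstein--Uhlenbeck type,
so we look for a phase transition. We design a kernel for which two opposite clusters
are in stable equilibrium at $N$ different distances. We then apply a fixed point
theorem in $N$ disjoint convex sets, as is done for other models in \cite{BW}. Symmetry
gives the two clusters equal masses. The main point is to show that no mass remains at
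the unstable equilibrium between them.

\subsection{Notations}
The conjugate of $m\in[1,\infty]$ is $m'$. We write $\|\cdot\|_p$ for the norm of
$L^p(\R^d)$, and $\|\cdot\|_{L^m(L^p)}$ for time-space norms over the time interval
under consideration. The density of $\mW_t$ is $p_t^\alpha$. Its generator $L^\alpha$
is symmetric, and is given by
\begin{equation}\label{gen}
L^\alpha f(x)=c_\alpha\int w(de)\int_0^\infty
\frac{f(x+se)+f(x-se)-2f(x)}{s^{1+\alpha}}\,ds\qquad(\alpha<2)
\end{equation}
with $c_\alpha>0$, and by $L^2f=\int\partial_e^2f\,w(de)$. In
Sections~\ref{sec:besov} and~\ref{sec:wp}, unless stated otherwise, $C$ depends only
on $d,\psi,r,\kappa,\gamma$.

\section{Besov spaces and associated tools}\label{sec:besov}

\subsection{Reminders on Besov spaces}
Fix a smooth radial function $\chi$ which equals $1$ for $|\zeta|\le1$ and $0$ for
$|\zeta|\ge2$. For $j\ge0$, let $S_j$ be the Fourier multiplier $\chi(2^{-j}\cdot)$.
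For $j<0$, let $S_j=0$. Put
\[
\Delta_j=S_j-S_{j-1},\qquad \tD_j=\Delta_{j-1}+\Delta_j+\Delta_{j+1},\qquad
\|f\|_{B^s_{p,q}}=\big\|(2^{js}\|\Delta_jf\|_p)_{j\ge0}\big\|_{\ell^q}.
\]
Then $\tD_j\Delta_j=\Delta_j$. These operators are uniformly bounded on every $L^p$,
and from finite measures to $L^1$. We use three standard facts
\cite[Chapter 2]{BCD}.
\begin{itemize}
\item[(i)] \emph{Bernstein's inequality.} If $\hat f$ is supported in the ball of
radius $R$ and $p_1\le p_2$, then
$\|\nabla^kf\|_{p_2}\le C_kR^{k+d/p_1-d/p_2}\|f\|_{p_1}$.
\item[(ii)] \emph{Embeddings.} $B^{s_1}_{p_1,q_1}\hookrightarrow B^{s_2}_{p_2,q_2}$ if
$p_1\le p_2$, $q_1\le q_2$ and $s_1-d/p_1\ge s_2-d/p_2$.
\item[(iii)] \emph{Convolution.} For $f\in\mC^s$ and a finite signed measure $u$, the
distribution $f\star u=\sum_j\Delta_jf\star u$ is well defined, and
\begin{equation}\label{Y}\tag{Y}
\|\Delta_j(f\star u)\|_\infty\le\|\tD_jf\|_\infty\|\Delta_ju\|_1 .
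\end{equation}
\end{itemize}

\subsection{A commutator lemma}
The following version of the usual paraproduct estimate is proved in
Appendix~\ref{app:comm}.

\begin{lemma}\label{lem:comm}
Let $B$ be a continuous vector field with $\sum_k\|\Delta_kB\|_\infty<\infty$, and let
$u$ be a finite signed measure. Set
\[
R_j(B,u)=\dv\big(S_{j-4}B\;\Delta_ju\big)-\dv\Delta_j(Bu),\qquad
H_j=\sum_{k\ge j-3}\|\Delta_kB\|_\infty\|S_{k+5}u\|_1 .
\]
Then, for all $j\ge0$,
\begin{align}
\|\Delta_j(Bu)\|_1&\le C\|S_{j-4}B\|_\infty\sum_{|k-j|\le2}\|\Delta_ku\|_1+CH_j,
\label{prod}\\
\|R_j(B,u)\|_1&\le C\|\nabla S_{j-4}B\|_\infty\sum_{|k-j|\le2}\|\Delta_ku\|_1
+C2^jH_j.\label{comm}
\end{align}
\end{lemma}

\subsection{Damping of a dyadic block}
From now on, $I$ denotes a compact time interval with left endpoint $t_0$ and length
$0<|I|\le1$. We set
\[
\lambda_j=\min\big(|I|,2^{-j\alpha}\big).
\]
Note that $\lambda_j$ and $\lambda_k$ are comparable when $|j-k|\le2$.

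\begin{lemma}\label{lem:damp}
There are constants $K\ge1$, $\eta>0$ and $C$, depending only on $d$ and $\psi$, with
the following property. Let $j\ge0$, and let $U$ be a vector field which belongs to
$L^1(I,C_b^k)$ for all $k$ and satisfies
\begin{equation}\label{Usmall}
\int_{I'}\|\nabla U_t\|_\infty\,dt\le\eta
\quad\text{for every interval $I'\subset I$ with }|I'|\le K\lambda_j .
\end{equation}
Let $v\in C(I,L^1)$ satisfy $\tD_jv=v$ and
$\partial_tv=L^\alpha v-\dv(Uv)+F$, where $F\in L^1(I,L^1)$. Then
\begin{equation}\label{damp}
\|v\|_{L^m(L^1)}\le C\lambda_j^{1/m}\big(\|v_{t_0}\|_1+\|F\|_{L^1(L^1)}\big),
\qquad m\in[1,\infty].
\end{equation}
\end{lemma}

\begin{proof}
Let $P_{s,t}f(x)=\E f(Y_t)$, where
$Y_u=x+\int_s^uU_{u'}(Y_{u'})\,du'+\mW_u-\mW_s$. For $f\in C_b^\infty$, the function
$(s,x)\mapsto P_{s,t}f(x)$ has bounded space derivatives of all orders and solves the
backward Kolmogorov equation. By Bernstein's inequality, $v$ is bounded in every
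$W^{k,1}$. Differentiating $u\mapsto\int v_uP_{u,t}f$, we get
\begin{equation}\label{duh}
\int v_tf=\int v_sP_{s,t}f+\int_s^tdu\int F_uP_{u,t}f .
\end{equation}
Put $a(t)=\|v_t\|_1$ and $A=a(t_0)+\|F\|_{L^1(L^1)}$. Then \eqref{duh} gives
$a\le A$ on $I$, which is \eqref{damp} for $m=\infty$. By interpolation, it remains to
treat $m=1$. If $j\le1$ or $|I|\le K2^{-j\alpha}$, then $|I|\le4K\lambda_j$ and there
is nothing more to prove. So assume that $j\ge2$ and $h:=K2^{-j\alpha}<|I|$. In this
case $h=K\lambda_j$.

We claim that, for a suitable choice of $K$ and $\eta$,
\begin{equation}\label{half}
\|P_{s,t}\tD_jf\|_\infty\le\tfrac12\|f\|_\infty\qquad
\text{whenever }s,t\in I,\ t-s=h.
\end{equation}
Let $\|f\|_\infty\le1$ and $f_j=\tD_jf$. The kernel of $\tD_j$ is
$2^{jd}\phi(2^j\cdot)$, where $\phi$ is a fixed Schwartz function with zero integral.
By scaling, for every $y\in\R^d$,
\[
|\E f_j(y+\mW_t-\mW_s)|\le\|\phi\star p^\alpha_K\|_1
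\le\int|\phi(z)|\,\big\|p_1^\alpha(\cdot-K^{-1/\alpha}z)-p_1^\alpha\big\|_1\,dz .
\]
The right side tends to $0$ as $K\to\infty$. Fix $K$ so that it is at most $1/4$.

Let $y_u=x+\int_s^uU_{u'}(y_{u'})\,du'$ be the deterministic trajectory. By
\eqref{Usmall} and Gronwall's lemma,
\[
|Y_t-y_t-(\mW_t-\mW_s)|\le(e^\eta-1)\sup_{s\le u\le t}|\mW_u-\mW_s| .
\]
The supremum has the law of $2^{-j}K^{1/\alpha}\sup_{[0,1]}|\mW|$. Since
$\|f_j\|_\infty\le C$ and $\|\nabla f_j\|_\infty\le C2^j$, we obtain
\[
|P_{s,t}f_j(x)|\le\frac14
+C\,\E\Big[\min\Big(1,(e^\eta-1)K^{1/\alpha}\sup_{[0,1]}|\mW|\Big)\Big].
\]
By dominated convergence, the last term is at most $1/4$ for small $\eta$. This proves
\eqref{half}.

Since $\int v_tf=\int v_t\tD_jf$, equations \eqref{duh} and \eqref{half} give
\[
a(t)\le\tfrac12a(t-h)+C\int_{t-h}^t\|F_u\|_1\,du,\qquad t\in I,\ t\ge t_0+h.
\]
We integrate this in $t$, and use $a\le A$ on $[t_0,t_0+h]$. The result is
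$\int_Ia\le\frac12\int_Ia+ChA$, which is \eqref{damp} for $m=1$.
\end{proof}

\subsection{The size of a kernel on a time interval}\label{sec:size}
Let
\begin{equation}\label{exps}
1<r\le\infty,\qquad\theta=1-\frac\alpha{r'},\qquad\max(\theta,0)<\kappa<1 .
\end{equation}
Then $\lambda_j^{1/r'}\le2^{-j(1-\theta)}$. For $b\in L^r((0,T),\mC^\theta)$ and
$I\subset[0,T]$, we define
\[
M_k=\|\tD_kb\|_{L^r(I,L^\infty)},\qquad
\eps(b,I)=\sup_{j\ge0}\ 2^{j(1-\kappa)}\lambda_j^{1/r'}\sum_{k\le j}2^{k\kappa}M_k .
\]
If $\eps(b,I)\le\eps$, then for all $j$,
\begin{equation}\label{size}
\lambda_j^{1/r'}M_j\le\eps2^{-j},\qquad
\lambda_j^{1/r'}\sum_{k\le j}2^kM_k\le\eps,\qquad
\lambda_j^{1/r'}\sum_{k\le j}2^{k\kappa}M_k\le\eps2^{j(\kappa-1)} .
\end{equation}

\begin{lemma}\label{lem:size}
We have $\eps(S_nb,I)\le C\eps(b,I)$ for all $n$, and
$\eps(b,I)\le C\|b\|_{L^r(I,\mC^\theta)}$. If $r=\infty$, then
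\[
\limsup_{\delta\to0}\sup_{|I|\le\delta}\eps(b,I)\le C\ell(b).
\]
\end{lemma}

\begin{proof}
The first bound is clear. The second follows from
$M_k\le C2^{-k\theta}\|b\|_{L^r(I,\mC^\theta)}$ and $\kappa>\theta$.

Now let $r=\infty$ and $\ell'>\ell(b)$. There is $k_0$, independent of $I$, such that
$M_k\le C\ell'2^{-k\theta}$ for $k>k_0$. These indices contribute at most $C\ell'$ to
$\eps(b,I)$. Since $0<1-\kappa<\alpha$, we have
$2^{j(1-\kappa)}\lambda_j\le|I|^{1-(1-\kappa)/\alpha}$ for all $j$. So the contribution
of the indices $k\le k_0$ tends to $0$ with $|I|$.
\end{proof}

\section{Proof of Theorems \ref{thm:wp} and \ref{thm:end}}\label{sec:wp}

The case $r=1$ is treated in Section~\ref{sec:r1}. Until then we assume \eqref{exps},
we let $b\in L^r((0,T),\mC^\theta)$, and we fix $\gamma\in(0,1)$.

\subsection{The non-linear Fokker--Planck equation}
By It\^o's formula, the marginal laws of any solution satisfy
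\begin{equation}\label{FP}
\partial_t\mu=L^\alpha\mu-\dv(\mB\mu),\qquad\mB_t=b_t\star\mu_t,
\end{equation}
when tested against functions in $C_b^\infty$. In particular we may apply $\Delta_j$ to
\eqref{FP}, and $t\mapsto\Delta_j\mu_t$ is continuous in $L^1$. We call a family of
probability measures solving \eqref{FP} on $I$ a \emph{$\gamma$-regular solution} if
\[
\sup_{k\ge0}\ 2^{k\gamma}\|\Delta_k\mB\|_{L^1(I,L^\infty)}<\infty .
\]
For finite $r$ this property comes for free.

\begin{lemma}\label{lem:auto}
If $1<r<\infty$, the marginal laws of any solution of \eqref{main} form a
$(1/r)$-regular solution on every $I\subset[0,T]$.
\end{lemma}

\begin{proof}
In this proof, $C$ may depend on the solution and on $b$. Apply Lemma~\ref{lem:damp}
with $v=\Delta_j\mu$, $U=0$ and $F=-\dv\Delta_j(\mB\mu)$. Since
$\|F_t\|_1\le C2^j\E|\mB_t(X_t)|$, we get
$\|\Delta_j\mu\|_{L^1(L^1)}\le C2^{j(1-\alpha)}$. We also have
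$\|\Delta_j\mu_t\|_1\le C$, so that
$\|\Delta_j\mu\|_{L^{r'}(L^1)}\le C2^{j(1-\alpha)/r'}$. By \eqref{Y} and H\"older's
inequality,
\[
\|\Delta_j(b\star\mu)\|_{L^1(L^\infty)}\le C2^{-j\theta}\,2^{j(1-\alpha)/r'}=C2^{-j/r}.
\]
In particular, $b_t\star\mu_t$ has a bounded continuous representative for a.e.\ $t$.
By our definition, this representative is $\mB_t$.
\end{proof}

\begin{prop}[A priori estimate]\label{prop:apriori}
There is $\eps_0>0$, depending only on $d,\psi,r,\kappa,\gamma$, with the following
property. If $\eps(b,I)\le\eps\le\eps_0$, then every $\gamma$-regular solution on $I$
satisfies
\begin{equation}\label{apriori}
\|\Delta_j\mu\|_{L^m(L^1)}\le C\lambda_j^{1/m}\quad(1\le m\le\infty),\qquad
\|\Delta_j\mB\|_{L^1(L^\infty)}\le C\eps2^{-j}.
\end{equation}
\end{prop}

\begin{proof}
Let $U=S_{j-4}\mB$. By \eqref{Y}, Bernstein's inequality, the bound
$\|\Delta_k\mu_t\|_1\le C$ and \eqref{size},
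\begin{equation}\label{gradU}
\|\nabla U\|_{L^r(L^\infty)}\le C\sum_{k\le j}2^kM_k\le C\eps\lambda_j^{-1/r'} .
\end{equation}
By H\"older's inequality, \eqref{Usmall} holds as soon as $CK\eps_0\le\eta$. Moreover,
\[
\partial_t\Delta_j\mu=L^\alpha\Delta_j\mu-\dv(U\Delta_j\mu)+R_j(\mB,\mu).
\]
Introduce the quantities
\[
y_j=\lambda_j^{-1/r'}\|\Delta_j\mu\|_{L^{r'}(L^1)},\qquad
c_j=\|\Delta_j\mB\|_{L^1(L^\infty)},\qquad
f_j=\|R_j(\mB,\mu)\|_{L^1(L^1)} .
\]
Lemma~\ref{lem:damp} gives the first of the following inequalities, and \eqref{Y} and
\eqref{size} give the second:
\begin{equation}\label{yc}
y_j\le C(1+f_j),\qquad c_j\le\eps2^{-j}y_j .
\end{equation}

We now use \eqref{comm} twice, each time with $\|S_{k+5}\mu_t\|_1\le C$. First we
bound the blocks of $\mu$ by a constant. This gives
\[
f_j\le C\sum_{k\le j}2^kc_k+C2^j\sum_{k\ge j-3}c_k .
\]
By $\gamma$-regularity, $f_j$, and hence $y_j$, is $O(2^{j(1-\gamma)})$, with a constant
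that may depend on the solution. Next we use \eqref{gradU} and \eqref{yc} instead. This
gives
\begin{equation}\label{fj}
f_j\le C\eps\sum_{|k-j|\le2}y_k+C2^j\sum_{k\ge j-3}c_k
\le C\eps\sum_{k\ge j-3}2^{j-k}y_k .
\end{equation}

For $\delta>0$, let $\omega_j=1+\delta2^{j(1-\gamma)}$ and
$Y_\delta=\sup_jy_j/\omega_j$. This supremum is finite by the first bound. We have
$\sum_{k\ge j-3}2^{j-k}\omega_k\le C\omega_j$ with $C$ independent of $\delta$. So
\eqref{yc} and \eqref{fj} imply $Y_\delta\le C+C\eps Y_\delta$. For small $\eps_0$ we
deduce $Y_\delta\le2C$, and letting $\delta\to0$ gives $\sup_jy_j\le2C$. Hence
$c_j\le C\eps2^{-j}$ and $f_j\le C\eps$. A last application of Lemma~\ref{lem:damp}
gives the bound for every $m$.
\end{proof}

\begin{prop}[Stability]\label{prop:stab}
After decreasing $\eps_0$, the following holds. For $i=1,2$, let
$\eps(b^i,I)\le\eps_0$, and let $\mu^i$ be a $\gamma$-regular solution on $I$ with
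kernel $b^i$. Then
\[
\sup_{t\in I}\|\mu^1_t-\mu^2_t\|_{B^{-\kappa}_{1,\infty}}
+\|\mB^1-\mB^2\|_{L^1(L^\infty)}
\le C\Big(\|\mu^1_{t_0}-\mu^2_{t_0}\|_{B^{-\kappa}_{1,\infty}}
+\|b^1-b^2\|_{L^r(\mC^{\theta-\kappa})}\Big).
\]
\end{prop}

\begin{proof}
Put $u=\mu^1-\mu^2$, $D=\mB^1-\mB^2$ and
$\delta=\|b^1-b^2\|_{L^r(\mC^{\theta-\kappa})}$. Let
\[
\mN=\sup_{j\ge0}\ 2^{-j\kappa}\Big(\|\Delta_ju\|_{L^\infty(L^1)}
+\lambda_j^{-1/r'}\|\Delta_ju\|_{L^{r'}(L^1)}\Big),
\]
which is finite by \eqref{apriori}. With $U=S_{j-4}\mB^1$, we have
\begin{equation}\label{diffeq}
\partial_t\Delta_ju=L^\alpha\Delta_ju-\dv(U\Delta_ju)
+R_j(\mB^1,u)-\dv\Delta_j(D\mu^2).
\end{equation}

Since $\kappa>0$, we have $\|S_{k+5}u_t\|_1\le C2^{k\kappa}\mN$. Using \eqref{comm},
\eqref{gradU}, \eqref{apriori} and $\kappa<1$, we find
\begin{equation}\label{Rdiff}
\|R_j(\mB^1,u)\|_{L^1(L^1)}
\le C\eps_02^{j\kappa}\mN+C2^j\sum_{k\ge j-3}\eps_02^{-k}2^{k\kappa}\mN
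\le C\eps_02^{j\kappa}\mN .
\end{equation}

Next, write $D=b^1\star u+(b^1-b^2)\star\mu^2$, and let $M_k$ refer to $b^1$. We have
$\|\tD_k(b^1-b^2)\|_{L^r(L^\infty)}\le C\delta2^{k(\kappa-\theta)}$. We apply \eqref{Y},
measuring the blocks of $u$ and $\mu^2$ first in $L^{r'}$ and then in $L^\infty$ in
time. By \eqref{size} and \eqref{apriori}, this gives
\begin{align}
\|\Delta_kD\|_{L^1(L^\infty)}
&\le\lambda_k^{1/r'}\big(M_k2^{k\kappa}\mN+C\delta2^{k(\kappa-\theta)}\big)
\le C(\eps_0\mN+\delta)2^{k(\kappa-1)},\label{D1}\\
\lambda_j^{1/r'}\|S_{j-4}D\|_{L^r(L^\infty)}
&\le\lambda_j^{1/r'}\sum_{k\le j}\big(M_k2^{k\kappa}\mN+C\delta2^{k(\kappa-\theta)}\big)
\le C(\eps_0\mN+\delta)2^{j(\kappa-1)}.\label{D2}
\end{align}
The last inequality uses $\kappa>\theta$. Insert \eqref{D1} and \eqref{D2} into
\eqref{prod}, and use \eqref{apriori} for $\mu^2$. With Bernstein's inequality we get
\begin{equation}\label{source}
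\|\dv\Delta_j(D\mu^2)\|_{L^1(L^1)}\le C(\eps_0\mN+\delta)2^{j\kappa}.
\end{equation}

Finally, apply Lemma~\ref{lem:damp} to \eqref{diffeq} with $m=\infty$ and $m=r'$. By
\eqref{Rdiff} and \eqref{source},
\[
\mN\le C\|u_{t_0}\|_{B^{-\kappa}_{1,\infty}}+C\eps_0\mN+C\delta .
\]
For small $\eps_0$ the middle term can be absorbed. Summing \eqref{D1} over $k$ gives
the bound on $D$.
\end{proof}

\subsection{From the Fokker--Planck equation to strong solutions}
The next lemma is a simple form of the results of \cite{CL,Che}. Its proof is short, so
we include it.

\begin{lemma}\label{lem:ode}
There is $\eps_1=\eps_1(d)>0$ with the following property. Let
$B^1,B^2\in L^1(I,C_b)$, and assume that
$\|\Delta_kB^1\|_{L^1(L^\infty)}\le\eps_12^{-k}$ for all $k$. Let $\omega$ be a
c\`adl\`ag path, and let
\[
y^i_t=x^i+\int_{t_0}^tB^i_s(y^i_s)\,ds+\omega_t-\omega_{t_0},\qquad i=1,2.
\]
Then $\sup_I|y^1-y^2|\le C(\mathfrak d+\sqrt{\mathfrak d})$, where
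$\mathfrak d=|x^1-x^2|+\|B^1-B^2\|_{L^1(L^\infty)}$.
\end{lemma}

\begin{proof}
For every integer $J\ge0$,
\[
|B^1_s(y^1_s)-B^2_s(y^2_s)|\le\|\nabla S_JB^1_s\|_\infty|y^1_s-y^2_s|
+2\|B^1_s-S_JB^1_s\|_\infty+\|B^1_s-B^2_s\|_\infty .
\]
We have $\|\nabla S_JB^1\|_{L^1(L^\infty)}\le C\eps_1(J+1)$ and
$\|B^1-S_JB^1\|_{L^1(L^\infty)}\le\eps_12^{-J}$. Choose $\eps_1\le1/2$ with
$e^{C\eps_1}\le\sqrt2$. Gronwall's lemma then gives
\[
\sup_I|y^1-y^2|\le2^{(J+1)/2}\big(\mathfrak d+2^{-J}\big).
\]
If $\mathfrak d=0$, let $J\to\infty$. If $0<\mathfrak d\le1$, take $2^{-J}$ comparable to
$\mathfrak d$. If $\mathfrak d>1$, take $J=0$.
\end{proof}

Suppose that a field $B\in L^1((0,T),C_b)$ satisfies the assumption on $B^1$ on each
piece of a finite partition of $[0,T]$. Then the equation
$y_t=x+\int_0^tB_s(y_s)\,ds+\omega_t$ has a solution by Carath\'eodory's theorem, and
this solution is unique by Lemma~\ref{lem:ode}. We denote it by $\Phi_B(x,\omega)$. By
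the same lemma, it is the uniform limit of the solutions associated with the Lipschitz
fields $S_nB$. Hence $\Phi_B$ is Borel and non-anticipative.

\begin{proof}[Proof of Theorem~\ref{thm:wp} for $r>1$, and of Theorem~\ref{thm:end}]
For Theorem~\ref{thm:wp} we take $\gamma=1/r$. For Theorem~\ref{thm:end} we take
$r=\infty$ and $\kappa=(1+\max(\theta,0))/2$. Decrease $\eps_0$ so that
$C\eps_0\le\eps_1$, where $C$ is the constant in \eqref{apriori}. Let $b^n=S_nb$.

By Lemma~\ref{lem:size}, we can cut $[0,T]$ into finitely many intervals $I$ of length
at most $1$ on which $\eps(b,I)\le\eps_0$ and $\eps(b^n,I)\le\eps_0$ for all $n$. If
$r<\infty$, the number of intervals is controlled by $T$ and
$\|b\|_{L^r(\mC^\theta)}$. If $r=\infty$, such a partition exists provided $\ell_0$ is
small enough.

\smallskip\noindent\emph{Existence.}
The kernel $b^n$ belongs to $L^1((0,T),C^1_b)$. The classical Picard iteration
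\cite{Szn}, applied to the bounded process $X-\xi-\mW$, gives a strong solution $X^n$.
Denote its marginal laws by $\mu^n$ and its drift by $\mB^n$. This solution is
$\gamma$-regular, because $\Delta_k\mB^n=0$ for large $k$.

We have $\|b^n-b\|_{L^r(\mC^{\theta-\kappa})}\to0$. Applying
Proposition~\ref{prop:stab} on the successive intervals, we see that $(\mB^n)$ is a
Cauchy sequence in $L^1(L^\infty)$. Its limit $\mB$ is continuous in space, and it
satisfies $\|\Delta_k\mB\|_{L^1(I,L^\infty)}\le\eps_12^{-k}$ on each interval. By
Lemma~\ref{lem:ode}, $X^n$ converges uniformly to $X=\Phi_{\mB}(\xi,\mW)$. So $\mu^n_t$
converges weakly to $\mu_t=\mathrm{Law}(X_t)$.

For $n>k+1$ we have $\Delta_k\mB^n_t=\Delta_kb_t\star\mu^n_t$, and the function
$\Delta_kb_t$ is bounded and continuous. In the limit we obtain
$\Delta_k\mB_t=\Delta_kb_t\star\mu_t$ for all $k$ and a.e.\ $t$. Thus
$\mB_t=b_t\star\mu_t$, and $X$ is a strong solution. Its drift belongs to
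$L^1(\mC^\gamma)$.

\smallskip\noindent\emph{Uniqueness.}
Let $\bar X$ be any solution with the same initial law, on any stochastic basis, with
data $(\bar\xi,\bar\mW)$. Its marginal laws are $\gamma$-regular. This follows from
Lemma~\ref{lem:auto} if $r<\infty$, and holds by assumption if $r=\infty$. By
Proposition~\ref{prop:stab} on the successive intervals, the drift of $\bar X$ is $\mB$.
Therefore $\bar X=\Phi_{\mB}(\bar\xi,\bar\mW)$.

\smallskip\noindent\emph{Estimates.}
Summing \eqref{apriori} over the intervals gives \eqref{density}. Iterating
Proposition~\ref{prop:stab} on a partition adapted to both kernels gives
Theorem~\ref{thm:wp}(c).
\end{proof}

\subsection{The case $r=1$}\label{sec:r1}
Now $b\in L^1((0,T),B^1_{\infty,\infty})$, and an argument of Osgood type is enough. Cut
$[0,T]$ into finitely many intervals on which
$\|\Delta_kb\|_{L^1(I,L^\infty)}\le\eps_12^{-k-1}$ for all $k$, with the same bound for
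every $S_nb$. For any family of probability measures, $b\star\mu$ inherits this bound.
So every solution has the form $\Phi_{\mB}(\xi,\mW)$, where $\mB$ is its own drift. In
particular, two solutions with the same initial law can be realized on one probability
space with the same $(\xi,\mW)$.

Let $X^1,X^2$ be two such solutions, with kernels $b^1,b^2$ chosen among $b$ and the
$S_nb$. The function
\[
\delta(t)=\Big\|\sup_{s\le t}|X^1_s-X^2_s|\Big\|_{L^\infty(\Omega)}
\]
is bounded, since the drifts belong to $L^1(L^\infty)$. The drift of $X^i$ is the
average of $b^i_s(X^i_s-\bar X^i_s)$ over an independent copy $(\bar X^1,\bar X^2)$ of
the pair. Hence, for $t\in I$ and $J\ge0$,
\[
\delta(t)\le\delta(t_0)+\int_{t_0}^t\Big(2\|\nabla S_Jb^1_s\|_\infty\,\delta(s)
+2\|b^1_s-S_Jb^1_s\|_\infty+\|b^1_s-b^2_s\|_\infty\Big)ds .
\]
As in Lemma~\ref{lem:ode}, we get $\sup_I\delta\le C(\mathfrak d+\sqrt{\mathfrak d})$ with
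$\mathfrak d=\delta(t_0)+\|b^1-b^2\|_{L^1(L^\infty)}$.

Taking $b^1=b^2=b$ gives uniqueness. Since $S_nb\to b$ in $L^1(L^\infty)$, the estimate
also shows that the solutions with kernels $S_nb$ converge uniformly. Their limit solves
\eqref{main}, because $b_t$ is bounded and continuous for a.e.\ $t$. This completes the
proof of Theorem~\ref{thm:wp}.\qed

\section{Proof of Theorem \ref{thm:ce}}\label{sec:ce}

We write $y=(y_1,y')\in\R\times\R^{d-1}$. If $d=1$, everything involving $y'$ is
omitted. A measure is called symmetric if it is invariant under $y\mapsto-y$. In this
section, constants may also depend on the profile $V$ defined below.

\subsection{The interaction profile}
Fix $N$ disjoint intervals $J_i=[a_i^-,a_i^+]\subset[7/2,9/2]$ with $a_i^-<a_i^+$. The
following lemma is proved in Appendix~\ref{app:profile}.

\begin{lemma}\label{lem:profile}
There are $c>0$ and an odd function $g\in C^\infty(\R)$, with $g(u)=-u$ for $|u|\ge11$,
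such that the following holds. For all $i$ and all $a\in J_i$, the odd function
$g_a(u)=\frac12\big(g(u-a)+g(u+a)\big)$ satisfies
\[
g_a(u)\ge cu\quad\text{for }0\le u\le a_i^-,\qquad
g_a(u)\le-cu\quad\text{for }u\ge a_i^+ .
\]
\end{lemma}

Let $\vartheta\in C_c^\infty(\R^{d-1})$ be even and equal to $1$ on the unit ball. Define
\[
V(y)=\big(g(y_1)+y_1\big)\vartheta(y')\,e_1,\qquad f_\nu(y)=-y+V\star\nu(y),
\]
where $\nu$ is a probability measure. The field $V$ is smooth, odd and compactly
supported. If $\nu$ is symmetric, then $f_\nu$ is odd, and so $|f_\nu(y)|\le C|y|$.

Let $Q_i=\{y:|y_1|\in J_i,\ |y'|\le1\}$ and $M=\|V\|_\infty+5$. Fix $\delta\in(0,1/2)$ with
$2\delta\|\nabla V\|_\infty\le c/2$. Let $\mK_i$ be the set of symmetric probability
measures $\nu$ such that $\nu(Q_i)\ge1-\delta$ and
\begin{equation}\label{tail}
\nu\big(|y|>M+R\big)\le\Pb\big(|\mW_1|\ge R\big)\qquad\text{for all }R>0 .
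\end{equation}
Each $\mK_i$ is convex and weakly compact. It contains
$\frac12(\delta_{ae_1}+\delta_{-ae_1})$ for $a\in J_i$. The sets $\mK_i$ are pairwise
disjoint, because the $Q_i$ are disjoint and $\delta<1/2$.

\begin{lemma}\label{lem:drift}
Let $\nu\in\mK_i$. Every zero of $f_\nu$ is either the origin or an interior point of
$Q_i$. Moreover,
\begin{equation}\label{saddle}
y\cdot f_\nu(y)\ge\frac c4|y|^2-C|y'|^2\qquad\text{for }|y|\le1,
\end{equation}
with $C$ independent of $\nu$.
\end{lemma}

\begin{proof}
Let $\nu_0$ be $\nu$ conditioned on $Q_i$. This measure is symmetric, and $\vartheta=1$ on
the unit ball, so
\[
f_{\nu_0}(ue_1)=e_1\int g_{|z_1|}(u)\,\nu_0(dz).
\]
The field $V\star(\nu-\nu_0)$ vanishes at $0$, and its Lipschitz constant is at most
$2\delta\|\nabla V\|_\infty\le c/2$. By Lemma~\ref{lem:profile},
\[
ue_1\cdot f_\nu(ue_1)\ge\frac c2u^2\quad\text{for }|u|\le a_i^-,\qquad
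ue_1\cdot f_\nu(ue_1)\le-\frac c2u^2\quad\text{for }|u|\ge a_i^+ .
\]
The last $d-1$ components of $f_\nu(y)$ are $-y'$, which gives the assertion on the
zeros. Since $f_\nu$ is Lipschitz uniformly in $\nu$, for $|y|\le1$ we have
$y\cdot f_\nu(y)\ge\frac c2y_1^2-C|y_1||y'|-|y'|^2$. This implies \eqref{saddle}.
\end{proof}

\subsection{Stationary laws for small noise}
For $\sigma\in[0,1]$, let $D_\sigma=\mathrm{diag}(1,\sigma,\dots,\sigma)$ and
$\Sigma=\sigma D_\sigma$. Let $Z$ be a L\'evy process with exponent $\alpha\psi$. For a
symmetric probability measure $\nu$, consider the linear SDE
\begin{equation}\label{OU}
dY_\tau=f_\nu(Y_\tau)\,d\tau+\Sigma\,dZ_\tau ,
\end{equation}
whose drift is Lipschitz. Let $\mathcal I(\nu,\sigma)$ be the set of its symmetric
invariant probability measures.

\begin{lemma}\label{lem:inv}
\begin{enumerate}
\item[(a)] The set $\mathcal I(\nu,\sigma)$ is non-empty and convex. Each of its elements
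satisfies \eqref{tail}, and its $y'$-marginal is the law of $\sigma^2\mW_1'$.
\item[(b)] If $\nu_n\to\nu$, $\sigma_n\to\sigma$, $\pi_n\to\pi$ and
$\pi_n\in\mathcal I(\nu_n,\sigma_n)$, then $\pi\in\mathcal I(\nu,\sigma)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have
\[
Y_\tau=e^{-\tau}Y_0+\int_0^\tau e^{s-\tau}\,V\star\nu(Y_s)\,ds
+\Sigma\int_0^\tau e^{s-\tau}dZ_s .
\]
The second term is parallel to $e_1$ and bounded by $\|V\|_\infty$. The stochastic
integral has the law of $(1-e^{-\alpha\tau})^{1/\alpha}\mW_1$. So the laws of $Y_\tau$
are tight, and the Krylov--Bogoliubov theorem gives an invariant measure. Its
symmetrization is invariant, because the drift is odd and the noise is symmetric.
Letting $\tau\to\infty$ in the formula, with $Y_0$ invariant, gives the rest of (a).

In (b), $V\star\nu_n\to V\star\nu$ uniformly. By Gronwall's lemma, the transition
operators applied to a bounded Lipschitz function then converge uniformly. Hence
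invariance passes to the limit.
\end{proof}

\begin{prop}\label{prop:conc}
For all sufficiently small $\sigma>0$, we have $\mathcal I(\nu,\sigma)\subset\mK_i$ for
every $i$ and every $\nu\in\mK_i$.
\end{prop}

\begin{proof}
Fix $i$. Let $\sigma_n>0$ tend to $0$, and let $\nu_n\in\mK_i$ and
$\pi_n\in\mathcal I(\nu_n,\sigma_n)$. By Lemma~\ref{lem:inv}(a), it suffices to show that
$\pi_n(Q_i)\to1$ along a subsequence. By compactness we may assume that
$\nu_n\to\nu\in\mK_i$ and $\pi_n\to\pi$.

By Lemma~\ref{lem:inv}, $\pi$ is invariant under the flow of $\dot y=f_\nu(y)$, and it is
carried by the axis $\{y'=0\}$. On this axis the trajectories are monotone. By
Poincar\'e recurrence, $\pi$ is therefore carried by the zeros of $f_\nu$. In view of
Lemma~\ref{lem:drift} and the portmanteau theorem, it remains to prove that
$\pi(\{0\})=0$.

\smallskip\noindent\emph{Step 1: a logarithmic test function.}
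Let $\Psi(z)=\frac12\log(1+|z|^2)$, and set
\[
G(s,z)=L^\alpha\big[h\mapsto\Psi(z+D_sh)\big](0),\qquad s\in[0,1],\ z\in\R^d .
\]
The Hessian of $\Psi$ is bounded and vanishes at infinity, and
$|\Psi(z+h)-\Psi(z)|\le\log(1+|h|)$. We apply dominated convergence in \eqref{gen}, or a
direct computation if $\alpha=2$. This shows that $G$ is bounded and continuous, and that
it tends to $0$ as $|z|\to\infty$, uniformly in $s$.

Moreover $G(s,0)>0$ for all $s\in[0,1]$. Indeed,
$\Psi(D_sh)\ge\frac12\log(1+h_1^2)$ with equality at $h=0$, and $\psi(e_1)>0$. Hence $G$ is
bounded below by a positive constant on a set $[0,1]\times\{|z|\le\varrho\}$, with
$\varrho>0$. Choose $\Lambda$ so large that
$\alpha\Lambda^{-\alpha}\|G\|_\infty\le\frac c8\varrho^2/(1+\varrho^2)$. Treating
$|z|\le\varrho$ and $|z|>\varrho$ separately, we find $c_*>0$ such that
\begin{equation}\label{cstar}
\frac c4\,\frac{|z|^2}{1+|z|^2}+\alpha\Lambda^{-\alpha}G(s,z)\ge c_*
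\qquad\text{for all }s\in[0,1],\ z\in\R^d .
\end{equation}

Let $\phi_n(y)=\Psi(z)$ with $z=y/(\Lambda\sigma_n)$. The generator of \eqref{OU}, with
data $(\nu_n,\sigma_n)$, maps $\phi_n$ to
\[
A_n(y)=\frac{y\cdot f_{\nu_n}(y)}{\Lambda^2\sigma_n^2+|y|^2}
+\alpha\Lambda^{-\alpha}G(\sigma_n,z).
\]
These functions are uniformly bounded. By \eqref{tail}, $\phi_n\in L^1(\pi_n)$. The local
martingale in It\^o's formula for $\phi_n(Y_\tau)$ is a square integrable martingale.
This follows from the boundedness of $\nabla\Psi$ and the logarithmic bound on the
increments of $\Psi$. Stationarity then gives $\int A_n\,d\pi_n=0$.

\smallskip\noindent\emph{Step 2: passing to the limit.}
By \eqref{saddle} and \eqref{cstar},
\[
A_n(y)\ge c_*-C\min(1,|z'|^2)\qquad\text{for }|y|\le1 .
\]
Under $\pi_n$, the variable $z'$ has the law of $\sigma_n\mW_1'/\Lambda$. Hence
$\int\min(1,|z'|^2)\,d\pi_n\to0$.

Outside any neighbourhood of the origin, $A_n$ converges uniformly to the bounded
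continuous function $y\cdot f_\nu(y)/|y|^2$. This function vanishes $\pi$-almost
everywhere there. Let $\varphi:\R^d\to[0,1]$ be continuous, supported in the unit ball,
and equal to $1$ near $0$. Then $\int(1-\varphi)A_n\,d\pi_n\to0$, and therefore
\[
0=\lim_n\int\varphi A_n\,d\pi_n\ge c_*\int\varphi\,d\pi\ge c_*\,\pi(\{0\}).\qedhere
\]
\end{proof}

Fix $\sigma>0$ as in Proposition~\ref{prop:conc}. We use the fixed point theorem of
Kakutani, Fan and Glicksberg \cite{Gli}. It states that a correspondence from a non-empty
compact convex subset of a locally convex Hausdorff space to itself has a fixed point,
provided it has a closed graph and non-empty convex values. By Lemma~\ref{lem:inv} and
Proposition~\ref{prop:conc}, the theorem applies to $\nu\mapsto\mathcal I(\nu,\sigma)$ on
each $\mK_i$. We obtain $N$ distinct measures
\[
\nu_i\in\mK_i\quad\text{with}\quad\nu_i\in\mathcal I(\nu_i,\sigma).
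\]

\subsection{Back to the original variables}
Set $\widetilde V(x)=(\alpha\sigma)^{-1}V(\Sigma x)$, and define $b$ by \eqref{kernel}.

\smallskip\noindent\emph{Construction of the solutions.}
Let $(Y_\tau)_{\tau\in\R}$ be a stationary solution of \eqref{OU} with $\nu=\nu_i$ and
marginal law $\nu_i$. For $t>0$, put
\[
\tau(t)=\alpha^{-1}\log t,\qquad X_t=t^{1/\alpha}\Sigma^{-1}Y_{\tau(t)},\qquad
\mu_t=\mathrm{Law}(X_t).
\]
Then
\[
\mB_t(x):=b_t\star\mu_t(x)
=(\alpha\sigma)^{-1}t^{1/\alpha-1}\,V\star\nu_i\big(t^{-1/\alpha}\Sigma x\big).
\]
This field is smooth in $x$, and $\|\mB_t\|_\infty\le Ct^{1/\alpha-1}$ is integrable at
$t=0$. We have $d(e^\tau Y_\tau)=e^\tau V\star\nu_i(Y_\tau)\,d\tau+e^\tau\Sigma\,dZ_\tau$
and $\Sigma^{-1}V=\sigma^{-1}V$. Hence, for $0<s<t$,
\[
X_t-X_s-\int_s^t\mB_u(X_u)\,du=\int_{\tau(s)}^{\tau(t)}e^\tau\,dZ_\tau .
\]
The right side is independent of $(X_u)_{u\le s}$, and its exponent is
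\[
\Big(\alpha\int_{\tau(s)}^{\tau(t)}e^{\alpha\tau}\,d\tau\Big)\psi=(t-s)\psi.
\]
Also, $X_s\to0$ in probability as $s\to0$. Setting $X_0=0$, we conclude that
$\mW_t:=X_t-\int_0^t\mB_u(X_u)\,du$ is a L\'evy process with exponent $\psi$ in the
filtration of $X$. So $X$ is a weak solution of \eqref{main} with $\xi=0$. The law
$\mu_t$ is the image of $\mu_1$ under $x\mapsto t^{1/\alpha}x$, and $\mu_1$ is the image
of $\nu_i$ under $\Sigma^{-1}$. The $N$ solutions thus have distinct laws at every $t>0$.

\smallskip\noindent\emph{Smoothness of the densities.}
The process $X$ is defined for all $t>0$. On $I=[1,2]$, all the space derivatives of
$\mB$ are bounded. Hence $U=S_{j-4}\mB$ satisfies \eqref{Usmall} for large $j$.

Suppose that $\mu_1\in B^s_{1,\infty}$ for some $s\ge0$; this is true for $s=0$. By
dilation, $(\mu_t)_{t\in I}$ is bounded in $B^s_{1,\infty}$, and \eqref{comm} gives
$\|R_j(\mB_t,\mu_t)\|_1\le C_s2^{-js}$. By Lemma~\ref{lem:damp},
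\[
\int_I\|\Delta_j\mu_t\|_1\,dt\le C_s2^{-j(s+\alpha)}.
\]
So $\mu_t\in B^{s+\alpha/2}_{1,1}$ for a.e.\ $t\in I$, and by dilation also for $t=1$. By
induction, $\mu_1$ has a density in every $W^{k,1}$. This proves (b).

\smallskip\noindent\emph{Regularity of the kernel.}
Let $0<\ell\le T^{1/\alpha}$ and $n\ge1$. Since $\widetilde V$ is smooth and compactly
supported with zero integral,
\[
\big\|\Delta_j\big[\widetilde V(\cdot/\ell)\big]\big\|_1
\le C_{n,T}\,\ell^d\min\big(2^j\ell,(2^j\ell)^{-n}\big),\qquad j\ge0.
\]
It follows that $\|\widetilde V(\cdot/\ell)\|_{B^s_{1,1}}\le C_{s,T}\,\ell^{d-s}$ for
every $s>-1$.

Given $\beta,p,q,r$, put $\bar\theta=\max(\beta-d/p,1-\alpha)$. Then
$d+\bar\theta\ge0$ and $B^{d+\bar\theta}_{1,1}\hookrightarrow B^\beta_{p,q}$. Taking
$\ell=t^{1/\alpha}$, we get
\[
\|b_t\|_{B^\beta_{p,q}}\le C\,t^{(1-\alpha-\bar\theta)/\alpha},\qquad 0<t\le T.
\]
Assume that \eqref{C} fails. If $r=\infty$, then $\bar\theta=1-\alpha$, and the right
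side is bounded. If $r<\infty$, then $\bar\theta<1-\alpha+\alpha/r$, and the right side
belongs to $L^r(0,T)$. This proves (a), and completes the proof of
Theorem~\ref{thm:ce}.\qed

\appendix

\section{Proof of Lemma \ref{lem:comm}}\label{app:comm}
Write $B=U+\sum_{k\ge j-3}\Delta_kB$ with $U=S_{j-4}B$.

Let $k\ge j-3$. The only frequencies of $u$ which contribute to $\Delta_j(\Delta_kB\;u)$
have modulus at most $2^{j+1}+2^{k+1}<2^{k+5}$. So we may replace $u$ by $S_{k+5}u$ in
this term. This gives $\|\Delta_j((B-U)u)\|_1\le CH_j$. By Bernstein's inequality, the
divergence of $\Delta_j((B-U)u)$ is bounded in $L^1$ by $C2^jH_j$. If $j\le3$, then $U=0$
and the proof is complete.

Let $j\ge4$ and $\bar u=\sum_{|k-j|\le2}\Delta_ku$. The spectrum of $U$ lies in
$\{|\zeta|\le2^{j-3}\}$, and the multiplier defining $\bar u$ equals $1$ on
$\{2^{j-2}\le|\zeta|\le2^{j+2}\}$. Hence $\Delta_j(Uu)=\Delta_j(U\bar u)$ and
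$\Delta_ju=\Delta_j\bar u$. The first identity gives \eqref{prod}.

Let $k_j$ be the kernel of $\Delta_j$. Then
\[
\Delta_j(U\bar u)(x)-U(x)\Delta_j\bar u(x)
=\int k_j(x-y)\big(U(y)-U(x)\big)\bar u(y)\,dy .
\]
The $L^1$ norm of this function is at most $C2^{-j}\|\nabla U\|_\infty\|\bar u\|_1$, and
its spectrum lies in $\{|\zeta|\le2^{j+2}\}$. Bernstein's inequality now gives
\eqref{comm}.\qed

\section{Proof of Lemma \ref{lem:profile}}\label{app:profile}
Choose an odd smooth function $g^0$ such that
\begin{gather*}
g^0(u)=-u\ \text{ on }[0,1]\cup[11,\infty),\qquad g^0=0\ \text{ on }[5,10],\\
g^0<0\ \text{ on }(0,5)\cup(10,\infty),\qquad (g^0)'>0\ \text{ on }(2,5).
\end{gather*}
For $a\in[7/2,9/2]$, let $g^0_a(u)=\frac12\big(g^0(u-a)+g^0(u+a)\big)$.

Suppose that $0<u<a$. Then $2g^0_a(u)=g^0(a+u)-g^0(a-u)$, and this is positive. Indeed,
if $a-u>2$, then $g^0$ is non-decreasing on $[a-u,a+u]\subset(2,7)$ and strictly
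increasing near $a$. If $a-u\le2$, then $a+u\in[5,9]$, so $g^0(a+u)=0>g^0(a-u)$.

Suppose that $u>a$. Then $g^0(u-a)$ and $g^0(u+a)$ are non-positive. They cannot both
vanish, since $2a>5$. So $g^0_a(u)<0$.

Finally, $(g^0_a)'(0)=(g^0)'(a)>0$, and $g^0_a(u)=-u$ for $u\ge16$. By compactness, there
is $c_0>0$ such that, for all $a\in[7/2,9/2]$,
\begin{equation}\label{g0}
g^0_a(u)\ge c_0u\ \text{ on }[0,a-1],\qquad
g^0_a(u)\le-c_0u\ \text{ on }[a+1,\infty).
\end{equation}

Let $P$ be an odd smooth function supported in $\{6\le|u|\le10\}$, such that
$P(2a_i^-)>0>P(2a_i^+)$ for all $i$. After multiplying $P$ by a small positive constant,
we may assume that $\|P'\|_\infty\le\min(1,c_0/2)$. Set $g=g^0+P$. Since $P$ is odd,
$|g_a(u)-g^0_a(u)|\le c_0u/2$ for $u\ge0$. By \eqref{g0}, the required inequalities hold
with constant $c_0/2$ when $|u-a|\ge1$.

Now let $a\in J_i$ and $|u-a|\le1$. Then $u+a\in[6,10]$, so $2g_a(u)=a-u+P(u+a)$. If
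$u\le a_i^-$, then $|u+a-2a_i^-|\le a-u$, and hence $2g_a(u)\ge P(2a_i^-)>0$. If
$u\ge a_i^+$, then $|u+a-2a_i^+|\le u-a$, and hence $2g_a(u)\le P(2a_i^+)<0$. Since
$u\le11/2$ in this range, the lemma follows for a small enough $c$.\qed

\end{document}
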